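\documentclass[preprint,fleqn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{First-order flavor thresholds and holographic twin stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how a heavier flavor enters dense matter and compact stars in the confining D4/D6 model with baryon vertices. For all quark masses and densities, the energy of a D6 brane is bounded below by that of a flat-space BIon. This gives a closed-form bound on the pressure, for any number of flavors, which becomes exact at low density. Every mass difference produces a threshold at nonzero density, and equal masses produce none. We prove that the threshold is a true first-order transition when the mass splittings are small, and also when the new flavor is very heavy. For small splitting the density jump is algebraic. With two light flavors and one heavier flavor it is too weak to destabilize a star at the threshold. With one light flavor and two heavier ones it does so in a range of the light quark mass, and twin stars exist. More flavors give arbitrarily many branches of the mass-radius curve.
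\end{abstract}

\maketitle

\section{Introduction}

Gauge/gravity duality \cite{Maldacena} gives access to cold, strongly coupled matter, and it has become a source of equations of state (EoS) for compact stars. Holographic quark matter has been matched to phenomenological nuclear matter \cite{Hoyos}, and entire neutron stars have been built in the Witten-Sakai-Sugimoto model \cite{KPS}; see \cite{review} for a recent review. Flavor dependence has also been studied numerically in bottom-up models of hot matter \cite{JJMP}.

The appearance of a new flavor is one of the main uncertainties in the core of a star. If the onset is strongly first order, the mass-radius curve can split into branches containing twin stars, which have equal masses and different radii. In hadronic models this happens when the hyperon attraction is made strong enough \cite{SB}, and several branches arise if several transitions are put in by hand \cite{AS}. In supersymmetric probe-brane matter, on the other hand, the flavors do not interact and each threshold is continuous \cite{KO}.

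The confining D4/D6 model \cite{KMMW,SeoSin} contains quark masses together with a coupling between the flavors, because all D6 branes end on the same baryon vertices. Kim, Seo and Sin \cite{KSS} found numerically a sharp onset of the heavier flavor, but no threshold when both masses are small. Kim, Lee, Shin and Wan \cite{KLSW11,KLSW14} computed the resulting stars. In \cite{KLSW14} they described the onset as almost first order and found an abrupt change of the mass-radius curve there. They also reported an unstable branch for three equal masses. The analytic results known to us concern leading powers at low density, for the symmetry energy \cite{sym} and for the pressure of a related model with degenerate flavors \cite{BCM}. They do not describe a threshold.

In the present work we derive the low-density EoS in closed form, with an error bound, for any number of flavors and any positive masses. We use it to prove that the onset is first order at small splitting, to compute the jump, and to show that it can produce twin stars with no additional coupling. A separate argument proves that a very heavy flavor also enters discontinuously. No numerical integration is used.

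In Sec.~\ref{model} we set up the model and study the vertex. In Sec.~\ref{eos} we bound the D6 energy and obtain the EoS. In Sec.~\ref{thr} we determine the order of the thresholds, and in Sec.~\ref{stars} their effect on stars. Sec.~\ref{disc} contains the discussion.

\section{D4/D6 model with unequal quark masses}
\label{model}

In this section we write the model of \cite{KSS,KLSW14} as a variational problem. As in those papers, the matter is homogeneous, all flavors meet the vertex at one cusp, and electric neutrality is not imposed. The unit of energy per quark is $\lambda M_{\rm KK}/(2^{2/3}9\pi)$, and the unit of energy density is $\epsilon_0=4N_c\lambda^2M_{\rm KK}^4/[729(2\pi)^4]$. The letter $C$ denotes positive constants that may change from line to line.

Let $\xi=e^u\ge1$ be the radial coordinate of \cite{KLSW14}, and define
\begin{equation}
G=\Big(2\cosh\frac{3u}{2}\Big)^{2/3},\qquad T=\frac{d\ln G}{du}=\tanh\frac{3u}{2},\qquad S=\int_0^uG\,du .
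\end{equation}
Then $1-T^2=4/G^3$, and $S$ is the energy of a radial string starting at $u=0$. We specify the cusp by its value $S=x$.

A D6 brane with dimensionless quark density $q$ is a curve in the plane $(z,r)=e^u(\sin\vartheta,\cos\vartheta)$. Its Hamiltonian is
\begin{equation}
H_{\rm D6}=\int\sqrt{A^4+q^2}\,d\ell,\qquad A=G\sin\vartheta,\qquad d\ell^2=G^2(du^2+d\vartheta^2).
\label{H6}
\end{equation}
The curve starts at the cusp on the axis $\vartheta=0$, and $r$ tends to the quark mass $m>0$ as $z\to\infty$. The integrand is even in $r$ and in $u$, so it suffices to consider $r>0$ and $u\ge0$. We write $h(q,x)$ for the infimum of Eq.~\eqref{H6} minus its vacuum value.

The energy of the compact D4 brane per quark is
\begin{equation}
B(x)=\min_{S(\pi)=x}\frac14\int_0^\pi V\sqrt{G^2+\dot S^2}\,d\theta,\qquad
V^2=(2-3\cos\theta+\cos^3\theta)^2+\sin^6\theta .
\label{B}
\end{equation}
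With $Q=\sum_iq_i$, the pressure at quark chemical potential $\mu$ is
\begin{equation}
P(\mu)=\max_{x,\,q_i\ge0}\Big[\big(\mu-B(x)\big)Q-\sum_ih_i(q_i,x)\Big].
\label{P}
\end{equation}
Stationarity in $x$ is the force balance condition. We call the maximizers ground states. Taking the global maximum includes the Maxwell construction.

We need three properties of the vertex. First, $d^2G/dS^2=3(1-T^2)/(2G)>0$, so the integrand of Eq.~\eqref{B} is jointly convex in $S$ and $\dot S$. Hence $B$ is convex, and every solution of the equation of motion is a minimizer. Using $S(\theta)\pm{\rm const}$ as trial profiles also gives $B''\le C$.

Second, with $\dot u=\tan\psi$ the equation of motion is $\dot\psi=T-(\dot V/V)\tan\psi$, with $\psi(0)=0$. Since $V\dot V=6\sin^3\theta(1-\cos\theta)\ge0$, we have $\psi\ge0$, and $G\cos\psi$ is nondecreasing. Thus $\dot u$ is bounded as long as $u$ is, and varying $u(0)$ reaches every $x$. Because $V(\pi)=4$, we have $B'(x)=\sin\psi(\pi)$, and
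\begin{equation}
0<B'(x)\le\sqrt{1-(1-T^2)^{2/3}}<1\qquad(x>0),
\label{force}
\end{equation}
with $T$ evaluated at the cusp. This sharpens the known fact that the vertex pulls less strongly than its strings \cite{CGST,SeoSin}.

Third, $V\ge\sqrt5$ for $\theta\ge\pi/2$, and $G\ge\xi$. That half of the vertex has flat length at least $\xi(\pi)=x+O(1)$. By convexity,
\begin{equation}
\lim_{x\to\infty}B'(x)\ge\sqrt5/4>0.55 .
\label{finf}
\end{equation}

\section{Brane energy and the equation of state}
\label{eos}

In this section we compare $h$ with the energy of the flat-space BIon \cite{BIon,KO},
\begin{equation}
h_0(q,\Delta)=\max_{|F|\le q}\Big[F\Delta+\frac{2k}{3}(q^2-F^2)^{3/4}\Big],\qquad
k=\int_0^\infty\frac{dZ}{\sqrt{1+Z^4}}=\frac{\Gamma(1/4)^2}{4\sqrt\pi}.
\label{h0}
\end{equation}
Let $y$ be the value of $S$ at which the vacuum embedding of mass $m$ meets the axis. We will show that
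\begin{equation}
h(q,x)\ge h_0(q,y-x)
\label{lower}
\end{equation}
for all $q$, $x$ and $m$, and that the difference is $O(q^2)$ for $x$ near $y$. The method is Hilbert's invariant integral \cite{GF}, applied to the family of vacuum embeddings.

For $q=0$, let a prime denote $d/d\vartheta$ and put $u'=\tan\chi$. The regular solutions obey
\begin{equation}
\chi'=3T-2\cot\vartheta\tan\chi,\qquad u(0)=u_0,\qquad\chi(0)=0 .
\label{leaf}
\end{equation}
We call them leaves and label them by $y=S(u_0)$. With $G_0=G(u_0)$, define
\begin{equation}
\sigma=G\cos\chi,\quad K=G^2\sin^2\!\vartheta\,(T\sin\vartheta\cos\chi-\cos\vartheta\sin\chi),\quad
v=\frac{\partial u}{\partial u_0},\quad j=\frac{\sigma v}{G_0}.
\end{equation}
Differentiating and using Eq.~\eqref{leaf}, we find
\begin{align}
(G^3\sin^2\!\vartheta\sin\chi)'&=3TG^3\sin^2\!\vartheta/\cos\chi, &
K'&=10\sin^3\!\vartheta\sin\chi/G,\nonumber\\
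\sigma\sigma'&=-2K\sin\chi/\sin^3\!\vartheta, &
(\sigma^3\sin^2\!\vartheta\,v')'&=18\,v\sin^2\!\vartheta\cos\chi .
\label{ids}
\end{align}
The first two identities give $\chi\ge0$ and $K\ge0$, so $0\le\chi\le\vartheta$. Each leaf therefore exists for all $\vartheta<\pi/2$, and $r$ decreases along it to a limit $m\ge0$. The last identity gives $v\ge1$, so the leaves foliate the region. The second also gives $K\le5\pi\sin^4\!\vartheta/G_0$, whence
\begin{equation}
\sin(\vartheta-\chi)=\frac{K}{G^2\sin^2\!\vartheta}+(1-T)\sin\vartheta\cos\chi\le\frac{C}{G^2}.
\label{tilt}
\end{equation}

The normal distance between neighboring leaves is $j\,dy$. The key fact is that it is smallest on the axis:
\begin{equation}
j\ge1 .
\label{j}
\end{equation}
To prove this, we combine Eqs.~\eqref{ids} into
\begin{equation}
\sigma^2\sin^2\!\vartheta\;j'=18\int_0^\vartheta\frac{j\sin^2\!\vartheta}{G}\,d\vartheta
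-20\,j\,\frac{\sin\chi}{\sin\vartheta}\int_0^\vartheta\frac{\sin^3\!\vartheta\sin\chi}{G}\,d\vartheta .
\label{jp}
\end{equation}
Since $1/G$ decreases along a leaf, the mean of $\sin^2\!\vartheta$ with weight $\sin^2\!\vartheta/G$ is at most its mean with weight $\sin^2\!\vartheta$. The latter is at most $3/4$. Using $\chi\le\vartheta$, the right side of Eq.~\eqref{jp} is then at least $\int_0^\vartheta(18j-15j(\vartheta))\sin^2\!\vartheta\,d\vartheta/G$, where $j(\vartheta)$ is the endpoint value. This is positive for small $\vartheta$, where $j\simeq1$. It would also be positive at a first return of $j$ to $1$, where $j'\le0$. So no return occurs.

Along a leaf we also have
\begin{equation}
\frac{dA}{d\ell}=\cos\chi\cos\vartheta+T\sin\chi\sin\vartheta>0,\qquad
1-\Big(\frac{dA}{d\ell}\Big)^2=\frac{4\sin^2\!\vartheta}{G^3}+\frac{K^2}{G^4\sin^4\!\vartheta}.
\label{dA}
\end{equation}
Define $Z$ by $Z^3/3=\int A^2d\ell$, integrated along each leaf from the axis. Equation~\eqref{dA} gives $A\le Z$. Equation~\eqref{leaf} states that the one-form $A^2G(\sin\chi\,du+\cos\chi\,d\vartheta)$ is closed, so it equals $Z^2dZ$. Thus $Z$ and $y$ are orthogonal coordinates, with
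\begin{equation}
d\ell^2=(Z/A)^4dZ^2+j^2dy^2 .
\end{equation}

For any curve and any $|F|\le q$, Eq.~\eqref{j} and the Cauchy-Schwarz inequality now give
\begin{equation}
\sqrt{A^4+q^2}\,d\ell\ \ge\ \sqrt{1+\frac{q^2}{A^4}}\sqrt{Z^4dZ^2+A^4dy^2}\ \ge\ \sqrt{Z^4+q^2-F^2}\,|dZ|+F\,dy .
\end{equation}
We subtract the vacuum term $Z^2dZ$ and integrate. The integral of $\sqrt{Z^4+q^2-F^2}-Z^2$ is $(2k/3)(q^2-F^2)^{3/4}$, which proves Eq.~\eqref{lower}. Subtracting at equal $z$ instead of equal $Z$ makes no difference. By Eq.~\eqref{tilt}, $Z^2dZ=O(1)\,dr$ on the cutoff surface, and $r\to m$ there.

For the upper bound we estimate how far $j$ and $Z/A$ are from one. Since $\sigma$ decreases and $\sigma\ge r$, the last of Eqs.~\eqref{ids} gives $j\le v\le\exp(9\vartheta^2/r^3)$. It follows that $m$ is continuous in $u_0$, and that $d\ln m/du_0=v(\pi/2)$ is finite and at least one wherever $m>0$. A leaf with $m>0$ is exhibited in Sec.~\ref{stars}. So each $m>0$ belongs to exactly one leaf, the vacuum embedding of \cite{KMMW}. Small mass differences are proportional to differences in $y$, and $m\ge y/C$ at large $y$.

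Where $r$ is bounded below, Eq.~\eqref{dA} and $dA/d\ell\ge r^2/G^2$ give $d\ell/dA\le1+C\sin^2\!\vartheta/G^3$. Using $\sin\vartheta\le Z/r$, we obtain
\begin{equation}
\varepsilon\equiv\max\big(Z^4/A^4,\,j^2\big)-1\le Cr^{-3}\min(1,Z^2/r^2).
\label{eps}
\end{equation}
As a trial curve take $dy/dZ=F/\sqrt{Z^4+q^2-F^2}$, with $F$ the maximizer in Eq.~\eqref{h0}. Stationarity in $F$ says that this curve joins the label $x$ to the label $y$. Put $Y=q^2+(Z^4+q^2)(dy/dZ)^2$. The integrand of Eq.~\eqref{H6} is at most $\sqrt{Z^4+(1+\varepsilon)Y}\,dZ$, and for $\varepsilon=0$ the subtracted integral is $h_0$. Since $Y/\sqrt{Z^4+Y}\le2q^2/Z^2$,
\begin{equation}
h\le h_0+q^2\int_0^\infty\frac{\varepsilon\,dZ}{Z^2}.
\label{upper}
\end{equation}

We will use three upper bounds:
\begin{align}
h&\le h_0+Cq^2 &&(x\text{ near }y),\label{U1}\\
h&\le q(y-x)+Cq^2/y^4+O(q^3) &&(y\text{ large},\ x<y\text{ fixed},\ q\to0),\label{U2}\\
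h&\le\tfrac23kq^{3/2}+q|y-x|+C\min(q,q^2) &&(\text{all }q,x).\label{U3}
\end{align}
Equation~\eqref{U1} follows directly from Eqs.~\eqref{eps} and \eqref{upper}. For Eq.~\eqref{U2}, note that $h_0=q\Delta+O(q^3)$ at fixed $\Delta>0$. The part $Z\le q$ of the trial curve contributes $O(q^3)$ to Eq.~\eqref{upper}. The rest lies on leaves with label at least $y-1$, where $r\ge y/C$, so $C$ is independent of $y$. For Eq.~\eqref{U3}, run along the axis to $y$ and then follow the leaf. The excess over $\frac23kq^{3/2}$ on the leaf is at most $q\int(d\ell-dA)\le Cq$, and at most $Cq^2$ by Eq.~\eqref{U1}.

The function $h$ is continuous. Indeed, moving the cusp along the axis costs at most $q|dx|$, and $h(q)\le h(tq)\le t^2h(q)$ for $t\ge1$. With Eq.~\eqref{lower}, this shows that ground states exist and that limits of ground states are ground states.

We can now state the EoS. Let flavor $1$ be the lightest, and put
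\begin{equation}
\mu_0=B(y_1),\quad f=B'(y_1),\quad \nu=\mu-\mu_0,\quad\Delta_i=y_i-y_1,\quad a=\frac{1}{k^2(1-f^2)^{3/2}} .
\end{equation}
Define
\begin{equation}
P_0(\nu)=\frac a3\max_w\sum_i\big[(\nu-f\Delta_i)^2-(w-\Delta_i)^2\big]^{3/2},
\label{P0}
\end{equation}
where a term is included only if $\nu-f\Delta_i>|w-\Delta_i|$. Then
\begin{equation}
P\le P_0\ \text{ for all }\mu,\qquad\quad P\ge P_0-C\nu^4\ \text{ for small }\nu>0 .
\label{main}
\end{equation}
The constant depends on $m_1$ and $N_f$ but not on the splittings.

To derive Eq.~\eqref{main}, put $x=y_1+\zeta$. In Eq.~\eqref{P}, replace $h$ by $h_0$, and replace $B$ by its tangent $\mu_0+f\zeta$. Both replacements increase the pressure. The Legendre transform of $h_0$ is
\begin{equation}
\max_q\,[\bar\nu q-h_0(q,\Delta)]=\frac{(\bar\nu^2-\Delta^2)^{3/2}}{3k^2},\qquad
q=\frac{\bar\nu\sqrt{\bar\nu^2-\Delta^2}}{k^2},
\label{leg}
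\end{equation}
for $\bar\nu>|\Delta|$, and it vanishes otherwise. Here $\bar\nu=\nu-f\zeta$ and $\Delta=\Delta_i-\zeta$. With $w=(1-f^2)\zeta+f\nu$,
\begin{equation}
(1\pm f)\big[(\nu-f\zeta)\mp(\Delta_i-\zeta)\big]=(\nu-f\Delta_i)\pm(w-\Delta_i),
\end{equation}
which gives Eq.~\eqref{P0}. At its maximum, $\zeta$ and the populated $\Delta_i$ are $O(\nu)$, and $q_i=O(\nu^2)$. Inserting this state in Eq.~\eqref{P} costs $O(\nu^4)$, by Eq.~\eqref{U1} and $B''\le C$.

\section{Flavor thresholds in asymmetric dense matter}
\label{thr}

In this section we study how a flavor enters the ground state. We treat general masses first, then small splittings, and finally a very heavy flavor.

For $q>0$ we have $h\ge h_0>q|y-x|$. Together with Eq.~\eqref{U3}, this shows that in a ground state
\begin{equation}
q_i>0\quad\Longleftrightarrow\quad\mu-B(x)>|y_i-x| .
\label{edge}
\end{equation}
Since $B(x)+|y_i-x|\ge B(y_i)$, flavor $i$ is absent for $\mu\le B(y_i)$. Matter first appears at $\mu_0=B(y_1)$, and $B$ is strictly increasing. Therefore every mass difference gives a threshold at nonzero density, including the small-mass case in which none was seen in \cite{KSS}.

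If all masses are equal, Eq.~\eqref{edge} is the same for all flavors, and Eq.~\eqref{P} is exactly $N_f$ times the one-flavor pressure. There is then no two-flavor phase in a three-flavor system, and stellar masses and radii scale as $N_f^{-1/2}$. The feature reported in \cite{KLSW14} for $m_3=m_1$ thus cannot be a flavor threshold of the ground state.

Now let $\Delta_i=\delta\eta_i$ with the $\eta_i$ fixed. We claim that for small $\delta$, every flavor with $\eta_i>0$ enters discontinuously. The function $P_0$ is homogeneous of degree three in $\nu$ and the $\Delta_i$, so the relevant range is $\nu=O(\delta)$.

We first show that for $\nu>0$ no maximizer $w$ in Eq.~\eqref{P0} has a flavor exactly at its edge, $\nu-f\Delta_i=|w-\Delta_i|$. If both sides vanished, no flavor would be populated because $f<1$, and this contradicts $P_0>0$. So suppose both sides are positive. The populated terms are smooth in $w$, and their sum is stationary, since the other terms vanish and cannot decrease. Moving $w$ toward $\Delta_i$ by $t$ then changes the populated terms by $O(t^2)$. It increases term $i$ by a positive multiple of $t^{3/2}$, so $w$ was not a maximizer.

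Next we transfer this to the full model. Keep $\nu/\delta$ in a compact subset of $(0,\infty)$. By Eqs.~\eqref{lower} and \eqref{U1}, ground states have bounded $\zeta/\delta$ and $q_i/\delta^2$. As $\delta\to0$, these converge along subsequences to maximizers of the limiting problem. If $q_i/\delta^2\to0$, flavor $i$ is strictly below its edge in the limit. Equation~\eqref{edge} then gives $q_i=0$ exactly for small $\delta$. Hence every ground state satisfies
\begin{equation}
q_i=0\qquad\text{or}\qquad q_i\ge\delta^2/C .
\label{gap}
\end{equation}
The flavor is absent for $\nu\le f\Delta_i$. It is present in the limit for $\nu>(1+f)\max\Delta_l$, because $0\le w\le\max\Delta_l$. Each alternative in Eq.~\eqref{gap} occurs on a closed set of $\mu$, so both occur at some $\mu$. This proves that the transition is first order at finite $\delta$.

The jump can be found explicitly for $N_1$ light flavors and $N_2$ flavors with a common splitting $\Delta$. Put
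\begin{equation}
\gamma=\frac{N_2}{N_1},\quad s=\frac w\nu,\quad d=\frac\Delta\nu,\quad\kappa=1-fd,\quad
c=\sqrt{\max(1-s^2,0)},\quad\beta=\Big(\frac{1-c^3}{\gamma}\Big)^{1/3}.
\end{equation}
The light phase has $w=0$ and $P_0=N_1a\nu^3/3$. A state with heavy quarks has higher pressure exactly when $\kappa>\sqrt{\Psi(s)}$ for some $s$, where $\Psi=(d-s)^2+\beta^2$. The minimum of $\Psi$ is nondecreasing in $d$, while $\kappa$ decreases. So there is a unique threshold, at which $\kappa^2=\min\Psi$.

On $0<s<1$ we have $\frac12\,d\Psi/ds=s+\gamma^{-2/3}\varphi-d$, where
\begin{equation}
\varphi=\frac{sc}{(1-c^3)^{1/3}},\qquad\frac{d\varphi}{ds}=\frac{2c^2-1-c^5}{c\,(1-c^3)^{4/3}} .
\end{equation}
The $c$-derivative of the last expression has the sign of $2c^3+2+c^{-2}-5c$. By the arithmetic-geometric mean inequality this is at least $5c^{4/5}-5c>0$. Hence $s+\gamma^{-2/3}\varphi$ is strictly concave, and it runs from $0$ to $1$. So $\Psi$ has at most one local minimum in $(0,1)$, and for $d<1$ it has exactly one stationary point there.

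The only other candidate is $s=d\ge1$, where the light flavors are absent and $\kappa=\gamma^{-1/3}$. It is excluded if $\gamma\le1$ or $d<1$. In these cases the threshold is given, in terms of the parameter $c$, by
\begin{equation}
d=s+\frac{sc}{\gamma\beta},\qquad\kappa=\sqrt{\beta^2+(d-s)^2},\qquad f=\frac{1-\kappa}{d}.
\label{param}
\end{equation}
Equation~\eqref{leg} gives the density $Q_-$ just below the threshold, the density $Q_+$ just above it, and the heavy fraction $\alpha$ just above it:
\begin{equation}
Q_-=\frac{N_1a\Delta^2}{d^2},\qquad\Lambda\equiv\frac{Q_+}{Q_-}=c+\gamma\kappa\beta,\qquad\alpha=\frac sd .
\label{jump}
\end{equation}
These are the $\delta\to0$ limits of the jump in the full model. The factor $\Delta^2$ may explain why the threshold was missed for small masses. Since $\beta\le\kappa<1$ and $c^3+\gamma\beta^3=1$, H\"older's inequality gives
\begin{equation}
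1<\Lambda\le(1+\gamma)^{2/3}.
\label{holder}
\end{equation}
Table~\ref{tab} lists three evaluations of these formulas.

\begin{table}
\caption{Examples of Eqs.~\eqref{param} and \eqref{jump}. Each row is fixed by the exact value of $c^3$, and each has $d<1$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$N_1+N_2$&$c^3$&$d$&$f$&$\alpha$&$\Lambda$\\ \hline
$1+1$&$8/9$&$0.824$&$0.327$&$1/3$&$1.313$\\
$2+1$&$54/55$&$0.772$&$0.337$&$1/7$&$1.116$\\
$1+2$&$3/4$&$0.797$&$0.467$&$0.524$&$1.536$
\end{tabular}
\end{ruledtabular}
\end{table}

Finally, fix $N$ light flavors with arbitrary positive masses, and add flavors with a common large label $y$. We claim that their onset is again first order. By Eq.~\eqref{edge}, a continuous onset would require a ground state with no heavy quarks and with $\mu-B(x)=|y-x|$. We show that no such state exists.

A ground state without heavy quarks is a ground state of the light system. For large $\mu$, Eqs.~\eqref{U3} and \eqref{lower} give
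\begin{equation}
\frac{N(\mu-C)^3}{3k^2}\le P\le\frac{N(\mu-B(x))^3}{3k^2}.
\end{equation}
So $x$ is bounded independently of $\mu$ and $y$. In particular, the heavy flavors must enter at large enough $\mu$. At a continuous onset we would have $\mu=y+O(1)$ and $Q\le Cy^2$.

Raising the cusp by a small amount $t$ at fixed $q_i$ then costs at most $Cy^2t^2$. To see this, deform the light branes by $u\to u\pm t\,\phi(u)$, with $\phi$ smooth and of bounded support. The sum of the two energy changes is at most $Ct^2$ times the energy within that support. This energy is $O(1+Q)$ for nearly minimizing curves, because a bounded region can be crossed by a curve of bounded length. The vertex adds at most $CQt^2$. Neither change is negative, since $x$ is optimal, so each obeys the bound.

After raising the cusp, add a small heavy density $q$. By Eqs.~\eqref{force} and \eqref{U2}, the bracket in Eq.~\eqref{P} increases by at least
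\begin{equation}
(1-f_*)\,qt-Cy^2t^2-Cq^2/y^4-O(q^3),
\end{equation}
where $f_*<1$ bounds $B'$ on the bounded range of $x$. The best choice of $t$ turns the first two terms into a positive multiple of $q^2/y^2$. For large $y$ and small $q$ the total is positive. The state was therefore not a ground state, which proves the claim.

\section{Holographic compact stars: branches of the mass-radius curve}
\label{stars}

In this section we apply the EoS to stars with small flavor splitting. From here on $r$ is the circumferential radius, except in the barrier argument below. In geometric units with $4\pi G_N\epsilon_0=1$, the Tolman-Oppenheimer-Volkoff equations are
\begin{equation}
\frac{d\mu}{dr}=-\mu\,\frac{\mathcal M+r^3P}{r(r-2\mathcal M)},\qquad\frac{d\mathcal M}{dr}=r^2(\mu Q-P).
\end{equation}
We set $\nu=\delta\hat\nu$, $r=\hat r/(\mu_0\sqrt{a\delta})$ and $\mathcal M=\sqrt{\delta/a}\,\hat M/\mu_0^2$. As $\delta\to0$ the equations become
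\begin{equation}
\frac{d\hat\nu}{d\hat r}=-\frac{\hat M}{\hat r^2},\qquad\frac{d\hat M}{d\hat r}=\hat r^2n(\hat\nu),\qquad
n=\frac{1}{a\delta^2}\frac{dP_0}{d\nu}.
\label{newton}
\end{equation}
The relativistic corrections are $O(\delta)$. Since $P$ is convex, Eq.~\eqref{main} implies that $Q/(a\delta^2)$ converges boundedly to $n$ away from its jumps. Away from the center we may use $\hat\nu$ as the independent variable, and the density is then only a coefficient in the equations. The rescaled mass and radius therefore converge to those of Eq.~\eqref{newton} at generic central values $\hat\nu_c$. The radius is finite, since otherwise $\hat\nu\ge\hat M/\hat r$ and $n\ge N_1\hat\nu^2/3$ would make $\hat M$ diverge.

Below the first threshold $n=N_1\hat\nu^2$, which is a polytrope of index two. The Lane-Emden constants $\xi_1=4.353$ and $-\xi_1^2\theta'(\xi_1)=2.411$ \cite{Chandra} give $\hat M=2.411\sqrt{\hat\nu_c/N_1}$ and
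\begin{equation}
MR\simeq10.5\,\frac{k^2(1-f^2)^{3/2}}{N_1\mu_0^3}.
\label{MR}
\end{equation}
The radius thus grows as $1/M$ on the low-mass branch, in line with the large radii found in \cite{KLSW11,KLSW14}. For large $\hat\nu_c$ we have $n\simeq N_f\hat\nu^2$. The star again approaches a polytrope of index two, and $\hat M\to\infty$.

The behavior at the threshold $\hat\nu_t$ follows from the classical small-core argument \cite{Seidov}. Let $n_-$ be the density just below the threshold. A small core of radius $b$ has $\hat\nu_c-\hat\nu_t=\Lambda n_-b^2/6$. Just outside it,
\begin{equation}
\hat\nu\simeq\hat\nu_e-\frac{n_-\hat r^2}{6}+\frac{(\Lambda-1)n_-b^3}{3\hat r}.
\end{equation}
Matching at $\hat r=b$ gives $\hat\nu_e-\hat\nu_t=(3-2\Lambda)n_-b^2/6$. To order $b^2$ the envelope is that of a light-flavor star with central value $\hat\nu_e$, so
\begin{equation}
\frac{d\hat M}{d\hat\nu_c}\Big|_+=\frac{3-2\Lambda}{\Lambda}\,\frac{d\hat M}{d\hat\nu_c}\Big|_- .
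\label{slope}
\end{equation}

For two light flavors and one heavier flavor, Eq.~\eqref{holder} gives $\Lambda\le(3/2)^{2/3}<1.32$ for every $m_1$. The slope in Eq.~\eqref{slope} drops abruptly but keeps more than a quarter of its value. Stars with a small three-flavor core therefore continue the stable branch.

For one light flavor and two heavier ones, the last row of Table~\ref{tab} has $\Lambda>3/2$ at $f=0.467$. We must show that the model attains this value of $f$. By Eq.~\eqref{finf}, $f>0.55$ for large $m_1$. By Eq.~\eqref{force}, $f<0.45$ if $T(u_0)$ is slightly larger than $\tau\equiv8/15$. It remains to check that such a leaf has $m>0$.

As a barrier take $\bar u=\frac13\ln\frac{23}{7}-\tau\ln\cos\vartheta$, for which $T(\bar u)=\tau$ on the axis and $\tan\bar\chi=\tau\tan\vartheta$. With $X=\cos^2\vartheta$, the inequality $\bar\chi'\le3T(\bar u)-2\cot\vartheta\tan\bar\chi$ is equivalent to
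\begin{equation}
X^{4/5}(248+427X)\le8+667X .
\end{equation}
This follows from the tangent bounds $X^{4/5}\le(1+4X)/5$, used for $X\ge1/4$, and $X^{4/5}\le1/80+8X/5$, used for $X\le1/4$.

A leaf with $T(u_0)>\tau$ starts with $u>\bar u$ and $\chi>\bar\chi$. At a first point with $\chi=\bar\chi$, Eq.~\eqref{leaf} would give $\chi'>\bar\chi'$, which is impossible. So $u>\bar u$ throughout, and $G\ge(\cos\vartheta)^{-\tau}$. By Eq.~\eqref{tilt}, the height $r$ of the leaf satisfies
\begin{equation}
-(\ln r)'=\frac{\sin(\vartheta-\chi)}{\cos\vartheta\cos\chi}\le C(\cos\vartheta)^{-14/15}.
\end{equation}
The right side is integrable, so $m>0$.

By continuity of $f$ and $\Lambda$, there is an open interval of $m_1$ in which $\Lambda>3/2$. There $\hat M$ rises up to the threshold, falls just beyond it, and later rises without bound. The convergence shown above gives the same rise, fall and rise in the relativistic model for all small enough $m_2-m_1=m_3-m_1>0$.

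An interval of masses is therefore attained on two rising branches. Their radii differ, because the mass and radius determine the star by inward integration. These are twin stars. By the usual turning-point criterion for fast phase conversion \cite{Seidov}, the falling segment between them is unstable.

The construction can be repeated. Take multiplets of sizes $1,2,6,18,\dots$ with splittings $\Delta_2\ll\Delta_3\ll\cdots\ll1$, within the probe limit $N_f\ll N_c$. At the scale $\nu\sim\Delta_l$, the lighter multiplets become degenerate and the heavier ones are absent. Equation~\eqref{P0} then converges to the two-level problem with $\gamma=2$, so each threshold produces its own falling segment. With $3^{L-1}$ flavors there are at least $L$ rising branches, for any $L$.

\section{Discussion}
\label{disc}

In this work we obtained an analytic description of flavor thresholds in the D4/D6 model. The bound \eqref{lower} holds for all masses and densities, and it leads to the EoS \eqref{P0}. The origin of the discontinuity is the shared cusp. A small heavy population gains energy at first order when the cusp moves, while the light flavors resist only at second order. In the two regimes we treated, the gain wins before a continuous onset can occur.

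The abrupt change seen in \cite{KLSW14} is thus a true first-order transition in these regimes. Its effect on a star at small splitting is fixed by the flavor multiplicities and the single number $f$. Two light flavors and one heavier flavor give a kink in the mass as a function of central pressure. One light flavor and two heavier ones can give twin stars.

We have not determined the order of the transition at intermediate splittings, nor computed how small $\delta$ or how large $y$ must be. For $\Lambda<3/2$ we have not excluded an instability at a finite core size. The twin stars have compactness $O(\delta)$ and are not models of observed neutron stars. Our statements concern the homogeneous model, whose smeared vertices are a crude description of dilute baryons \cite{BCM}. Since Eq.~\eqref{lower} holds for each flavor separately, it also applies with flavor-dependent chemical potentials, and it can serve as a starting point for including neutrality and $\beta$ equilibrium.

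\begin{thebibliography}{99}
\bibitem{Maldacena} J.~M.~Maldacena, Adv. Theor. Math. Phys. {\bf 2}, 231 (1998).
\bibitem{Hoyos} C.~Hoyos, D.~Rodr\'iguez Fern\'andez, N.~Jokela and A.~Vuorinen, Phys. Rev. Lett. {\bf 117}, 032501 (2016); E.~Annala {\it et al.}, JHEP {\bf 12}, 078 (2018).
\bibitem{KPS} N.~Kovensky, A.~Poole and A.~Schmitt, Phys. Rev. D {\bf 105}, 034022 (2022).
\bibitem{review} N.~Kovensky and A.~Schmitt, arXiv:2608.27023.
\bibitem{JJMP} N.~Jokela, M.~J\"arvinen, T.~Mitra and A.~Piispa, arXiv:2609.39598.
\bibitem{SB} J.~Schaffner-Bielich, M.~Hanauske, H.~St\"ocker and W.~Greiner, Phys. Rev. Lett. {\bf 89}, 171101 (2002).
\bibitem{AS} M.~Alford and A.~Sedrakian, Phys. Rev. Lett. {\bf 119}, 161104 (2017).
\bibitem{KO} A.~Karch and A.~O'Bannon, JHEP {\bf 11}, 074 (2007).
\bibitem{KMMW} M.~Kruczenski, D.~Mateos, R.~C.~Myers and D.~J.~Winters, JHEP {\bf 05}, 041 (2004).
\bibitem{SeoSin} Y.~Seo and S.-J.~Sin, JHEP {\bf 04}, 010 (2008).
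\bibitem{KSS} Y.~Kim, Y.~Seo and S.-J.~Sin, JHEP {\bf 03}, 074 (2010).
\bibitem{KLSW11} Y.~Kim, C.-H.~Lee, I.~J.~Shin and M.-B.~Wan, arXiv:1108.6139.
\bibitem{KLSW14} Y.~Kim, C.-H.~Lee, I.~J.~Shin and M.-B.~Wan, arXiv:1404.3474.
\bibitem{sym} Y.~Kim, Y.~Seo, I.~J.~Shin and S.-J.~Sin, arXiv:1011.0868; Y.~Seo and S.-J.~Sin, arXiv:1201.0459.
\bibitem{BCM} K.~Bitaghsir Fadafan, J.~Cruz Rojas and J.~Mager, arXiv:2512.02484.
\bibitem{CGST} C.~G.~Callan, A.~G\"uijosa, K.~G.~Savvidy and \O.~Tafjord, Nucl. Phys. B {\bf 555}, 183 (1999).
\bibitem{BIon} C.~G.~Callan and J.~M.~Maldacena, Nucl. Phys. B {\bf 513}, 198 (1998); G.~W.~Gibbons, Nucl. Phys. B {\bf 514}, 603 (1998).
\bibitem{GF} I.~M.~Gelfand and S.~V.~Fomin, {\it Calculus of Variations} (Prentice-Hall, 1963).
\bibitem{Chandra} S.~Chandrasekhar, {\it An Introduction to the Study of Stellar Structure} (University of Chicago Press, 1939).
\bibitem{Seidov} M.~J.~Lighthill, Mon. Not. R. Astron. Soc. {\bf 110}, 339 (1950); Z.~F.~Seidov, Sov. Astron. {\bf 15}, 347 (1971); J.~L.~Zdunik, P.~Haensel and R.~Schaeffer, Astron. Astrophys. {\bf 172}, 95 (1987).
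\end{thebibliography}

\end{document}
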